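# Lock-in of the helix in holmium at arbitrary commensurable wave vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field model of holmium, including the trigonal coupling, is analyzed at every rational wave vector $\tau=r/s<1/2$, for weak basal-plane anisotropy and weak basal-plane field. A selection rule gives all the allowed lock-in terms. An asymptotically exact formula is proved for the interval in which the commensurable structure is the absolute minimum of the free energy. In a $c$-axis field the trigonal coupling halves the lowest lock-in harmonic if and only if $r$ and $s$ are odd. It allows a new basal-plane moment if and only if $s$ is even and not divisible by 3. The known effects at $\tau=1/5$ and $1/4$ are members of these two families. A closed expression for the second reproduces the published numerical results, and the $1/5$ phase is predicted to contain a continuous transition near 2 kOe. A scaling argument indicates that critical fluctuations suppress the lock-in at $5/18$.

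## I. Introduction

Below $T_N\simeq133$ K the moments in hcp Ho form a basal-plane helix. Its wave vector $\tau$, in units of $2\pi/c$, falls from about 0.28 to $1/6$ on cooling [1], passing through commensurable spin-slip structures [2]. Tindall, Steinitz and collaborators found further plateaus in $\tau(T)$ in applied fields [3]. These occur at $1/5$ and $1/4$ for a field along $c$, and at $2/9$, $1/4$ and $5/18$ for a field along $b$.

Jensen [4] compared the mean-field free energies of such structures numerically. He showed that the trigonal coupling, detected in Er and Ho [5], explains the two $c$-axis plateaus. At $1/5$ it acts as a three-fold anisotropy. At $1/4$ it produces a basal-plane moment, which couples to any misalignment of the field. The plateau at $5/18$ was not reproduced, and he suggested thermal fluctuations as its cause. A later model based on finite domains also left it unexplained [6].

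Analytic work on hexagonal anisotropy includes expansions about the strong-anisotropy limit [7]. For weak pinning, the usual tool is the continuum sine-Gordon theory [8]. Recently Bolokhova and Syromyatnikov treated field-induced locking to one half, one third and one quarter of a reciprocal lattice vector, and also classical chiral chains with two-fold anisotropy [9]. The rigorous theory of the Frenkel–Kontorova chain [10] relies on a monotonicity which competing exchange interactions destroy.

Here the results of Ref. [4] are extended from individual fractions to all of them. The lock-in criterion has the sine-Gordon form, but it is proved for the frustrated quantum mean-field model on the lattice, against all competing sequences of layers. Its error is small relative to the lock-in energy, however high the order at which that energy first appears.

The model is defined in Sec. II. Section III contains the two general theorems and their application to Ho. The conclusions and limitations are collected in Sec. IV.

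## II. The mean-field model

Let $\rho_p$ be the density matrix of an ion in layer $p$, and put
$$m_p=\langle J_x+iJ_y\rangle,\qquad z_p=\langle J_z\rangle,\qquad Q_p=\langle O_3^2+iO_3^{-2}\rangle .$$
For a ring of $N$ layers, the mean-field free energy of Ref. [4] is
$$
\begin{aligned}
F=\sum_p\Big\{&\mathrm{Tr}\,\rho_p(\mathcal H_{\rm ax}+k_BT\ln\rho_p)-h_cz_p-\tfrac12\sum_n\big[\mathcal J_n\mathrm{Re}(m_p^*m_{p+n})+\mathcal J^c_nz_pz_{p+n}\big]\\
&+B\langle O_6^6\rangle_p-\mathrm{Re}(h^*m_p)+(-1)^p\sum_{n\ge1}K_n\,\mathrm{Im}\big[Q_p(m_{p+n}-m_{p-n})\big]\Big\}.
\end{aligned}\tag{1}
$$
Here $\mathcal H_{\rm ax}$ is the axial crystal field and $B=B_6^6$. The trigonal parameters $K_n$ are fixed multiples of one strength $K$. The fields $h_c$ and $h=|h|e^{i\psi}$ are in energy units. The jump of the dipole coupling at zero wave vector amounts to a uniform field and is included in $h_c$. The couplings then have finite range, and they are taken to be analytic in $T$. Write $\mathcal J(\beta)=\sum_n\mathcal J_ne^{in\beta}$, and similarly $\mathcal J^c(\beta)$.

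Fix $\tau=r/s$ in lowest terms with $0<\tau<1/2$, and let $\alpha=\pi\tau$ be the turn angle. Two assumptions are made about a reference temperature $T_0>0$.

**(i)** At $T_0$, $\mathcal J(\beta)$ is maximal only at $\pm\alpha$, and $\mathcal J''(\alpha)<0$. The position $\pi\tau_0(T)$ of the maximum has $d\tau_0/dT\ne0$.

**(ii)** For some $z_0$, the single-ion function
$$
W(\rho)=\mathrm{Tr}\,\rho(\mathcal H_{\rm ax}+k_BT_0\ln\rho)-\tfrac12\mathcal J(\alpha)|m|^2-[h_c+\mathcal J^c(0)z_0]z-\tfrac12\mathcal J^c_{\max}(z-z_0)^2
$$
is minimal only on one circle of states $R_\theta\rho_0$, where $R_\theta$ is the rotation about $c$. The minimum is nondegenerate transverse to the circle, and $\rho_0$ has $m=m_0>0$ and $z=z_0$.

Assumption (ii) is a Luttinger–Tisza condition [11] for the ideal helix or cone to be the stable state. If $\mathcal H_{\rm ax}=0$, then $W$ is an isotropic function plus a quadratic in $z$. In that case (ii) holds in the ordered phase whenever $\mathcal J^c_{\max}<\mathcal J(\alpha)$, as the dipole coupling ensures, and the cone has not closed. The condition persists under small changes of the parameters.

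The small parameter is
$$\varepsilon=|B|+|K|+|h|+k_B|T-T_0| .$$
Neither $h_c$ nor $\mathcal H_{\rm ax}$ is required to be small. The constants below may depend on $\tau$ and on the model at $\varepsilon=0$, but not on $\varepsilon$ or $N$.

By the Fejér–Riesz theorem, $\mathcal J(\alpha)-\mathcal J(\beta)=|P(e^{i\beta})|^2$ for a real polynomial $P$ with coefficients $P_n$. In the same way $\mathcal J^c_{\max}-\mathcal J^c(\beta)=|P^c(e^{i\beta})|^2$. Up to a constant, the free energy at $\varepsilon=0$ is therefore $F_0=\sum_pf^0_p$, with
$$
f_p^0=W(\rho_p)-W(\rho_0)+\tfrac12|w_p|^2+\tfrac12\Big[\sum_nP^c_n(z_{p+n}-z_0)\Big]^2\ge0,\qquad w_p=\sum_nP_nm_{p+n}.\tag{2}
$$
In general $F=\sum_pf_p$, where $f_p-f_p^0=O(\varepsilon)$. Since $P(e^{i\alpha})=0$, the stiffness of the helix is
$$
\kappa=-\tfrac12\mathcal J''(\alpha)m_0^2=|\omega|^2,\qquad \omega=im_0\sum_nnP_ne^{in\alpha}.\tag{3}
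$$

Let $d_p$ be the distance of $(\rho_{p-1},\rho_p,\rho_{p+1})$ from the set of such triples in ideal helices of either chirality. Then, for some $c_0>0$,
$$F_0\ge c_0\sum_pd_p^2.\tag{4}$$
To see this, note that $P(x)$ is $x^2-2x\cos\alpha+1$ times a polynomial without zeros on the unit circle. Hence $\sum|w_p|^2$ exceeds a constant times $\sum|m_{p+1}-2m_p\cos\alpha+m_{p-1}|^2$. For three states on the circle, with turn angles $\beta_1$ and $\beta_2$, the last summand is
$$m_0^2\big[(\cos\beta_1+\cos\beta_2-2\cos\alpha)^2+(\sin\beta_1-\sin\beta_2)^2\big].$$
Because $\sin2\alpha\ne0$, it vanishes only at $\beta_1=\beta_2=\pm\alpha$, and these zeros are nondegenerate. Assumption (ii) and compactness then give (4).

## III. The commensurable structures

### A. The selection rule

Let $\rho_0'=\partial_\theta R_\theta\rho_0|_{\theta=0}$. For each phase $\phi$, minimize $F$ over the structures of period $2s$ of the form
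$$X_p(\phi)=R_{\alpha p+\phi}[\rho_0+u_p(\phi)],\qquad \sum_p\mathrm{Tr}(\rho_0'u_p)=0,$$
with $u_p$ small. By (4), the Hessian at $\varepsilon=0$ is positive on these $u_p$. The implicit function theorem shows that $u_p=O(\varepsilon)$, and that $u_p$ and the free energy per layer $V(\phi)$ are analytic in $\phi$ and in the parameters. With a Lagrange multiplier $\lambda(\phi)$, the first variation about $X(\phi)$ is
$$\delta F=\lambda\sum_p\mathrm{Tr}\big(\rho_0'R^{-1}_{\alpha p+\phi}\,\delta\rho_p\big).\tag{5}$$

Define the class $k\in\{0,\pm1,\pm2,3\}$ of the fraction $r/s$ by
$$k\equiv s+3r\pmod 6 .$$

**Theorem 1.** *Every term in the expansion of $V$ has the form*
$$B^{|n_B|}K^{|n_K|}|h|^{|n_h|}\cos(\ell\phi-n_h\psi),\qquad \ell=6n_B+3n_K+n_h,$$
*times even powers of $B$, $K$ and $|h|$. For some integer $j$,*
$$\ell=js,\qquad n_K\equiv jr\pmod 2,\qquad n_h\equiv jk\pmod 6.\tag{6}$$
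*The coefficient of the term has the parity $(-1)^{n_K}$ in $h_c$.*

*Proof.* Allow complex couplings by writing the anisotropy terms as $\mathrm{Re}(B\langle J_+^6\rangle)$ and $\mathrm{Im}(K_nQm)$. In a given monomial, let $n_B$, $n_K$ and $n_h$ be the powers of $B$, $K$ and $h^*$ minus the powers of their conjugates. The construction of $V$ respects the following four operations.

A common rotation by an angle $\gamma$ shifts $\phi$ by $\gamma$. It is compensated by multiplying $B$, $K$ and $h^*$ by $e^{-6i\gamma}$, $e^{-3i\gamma}$ and $e^{-i\gamma}$. The monomial is therefore accompanied by $e^{i\ell\phi}$.

A translation by one layer shifts $\phi$ by $\alpha$ and reverses $K$. Thus $\ell\tau+n_K$ is even, which gives $\ell=js$ and $n_K\equiv jr$. It follows that $n_h\equiv js-3n_K\equiv jk\pmod6$.

Time reversal combined with a rotation by $\pi$ about $c$ preserves $m_p$ and reverses $z_p$ and $Q_p$. So $V$ is invariant under $(K,h_c)\to(-K,-h_c)$.

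For real $B$ and $K$, complex conjugation of $\rho_p$ in the $J_z$ basis combined with $p\to-p$ sends $(\phi,\psi)$ to $(-\phi,-\psi)$. Only cosines remain. ∎

Table I lists the lowest terms allowed by (6). In a tilted field, the harmonic $\ell=s$ first appears at order $|h|^{|k|}$, with the amplitude
$$|h|^{|k|}K^{n_K}B^{(s-k-3n_K)/6},\qquad n_K=r\bmod 2.\tag{7}$$

**Table I.** Lowest harmonic and lowest-order amplitude allowed at $h=0$.

| $k$ | Fraction | $h_c=0$ or $K=0$ | $Kh_c\ne0$ | Examples |
|---|---|---|---|---|
| $0$ | $rs$ odd, $3\mid s$ | $2s$; $B^{s/3}$ | $s$; $KB^{(s-3)/6}$ | 5/27, 5/21 |
| $\pm2$ | $rs$ odd, $3\nmid s$ | $6s$; $B^s$ | $3s$; $KB^{(s-1)/2}$ | 1/5, 3/13, 3/11 |
| $3$ | $rs$ even, $3\mid s$ | $2s$; $B^{s/3}$ | unchanged | 1/6, 4/21, 2/9, 5/18 |
| $\pm1$ | $rs$ even, $3\nmid s$ | $6s$; $B^s$ | unchanged | 2/11, 3/16, 1/4 |

Two families stand out.

- If $r$ and $s$ are odd, a $c$-axis field halves the lowest harmonic, and it can do so only through $K$. For every other fraction, $V$ is even in $K$ when $h=0$.
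- A term linear in $h$, which is a basal-plane moment, requires $k=\pm1$. For even $r$, such as $2/11$, it is allowed without $K$. For even $s$, such as $1/4$, $3/14$ and $3/16$, it is odd in both $K$ and $h_c$.

### B. The lock-in interval

Put $U=V-V_{\min}$, and let a bar denote the average over $\phi$. The slowly twisted structure $X_p(\phi+\sigma p)$ has the free energy $\bar V+\mu\sigma+O(\sigma^2)$ per layer, which defines the misfit torque $\mu$. Terms linear in $B$, $K$ or $h$ average to zero, so
$$\mu=\pi\kappa\,[\tau-\tau_0(T)]+O(\varepsilon^2),\tag{8}$$
with an analytic remainder. The threshold is
$$\mu_c=\frac1{2\pi}\int_0^{2\pi}\sqrt{2\kappa U(\phi)}\,d\phi .$$

**Theorem 2.** *Assume (i) and (ii). There is a constant $C$ such that, for small $\varepsilon$ and large $N$ divisible by $2s$, the following statements hold.*

*(a) If $|\mu|<(1-C\varepsilon^{1/2})\mu_c$, the absolute minima of $F$ are exactly the structures $X(\phi)$ with $U(\phi)=0$ and their images under inversion.*

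*(b) If $|\mu|>(1+C\varepsilon^{1/2})\mu_c$, there are structures with a lower free energy per layer than every structure of period $2s$.*

*Proof.* The family $X$ is used as a system of coordinates, as in variational KAM theory [12]. The lower bound is then obtained by completing a square, as in the continuum theory [8].

*Coordinates.* Fix a small $\eta>0$. Call layer $p$ a defect if $d_p\ge\eta$, and let $n_d$ be the number of defects. The other layers form runs of definite chirality. The inversion $p\to1-p$ leaves (1) invariant and maps $X$ to a family of the opposite chirality with the same $V_{\min}$, $\mu_c$ and $|\mu|$. Both kinds of run are therefore treated alike, and we write the formulas for the positive kind.

On a run there are unique coordinates
$$\rho_p=X_p(\xi_p)+R_{\alpha p+\xi_p}v_p,\qquad \mathrm{Tr}(\rho_0'v_p)=0,$$
with $v_p$ and $\sigma_p=\xi_{p+1}-\xi_p$ small. Put $y_p=(\sigma_p,v_p)$.

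Define a straightened structure by $\tilde\rho_p=R_{\alpha p+\xi_p}(\rho_0+v_p)$ on the runs and $\tilde\rho_p=\rho_p$ on the defects. It differs from $\rho$ by $O(\varepsilon)$. A primed sum omits the $O(n_d)$ layers that lie within a few interaction ranges of a defect. After reducing $c_0$, Eq. (4) gives
$$F_0[\tilde\rho]\ge c_0\Big({\sum}'|y_p|^2+n_d\Big).\tag{9}$$
Errors will be measured by
$$\mathcal E={\sum}'\big[|y_p|^2+U(\xi_p)\big]+n_d .$$

Two elementary facts are needed. First, since $U\ge0$,
$$V'^2\le2U\max|V''|=O(\varepsilon)\,U.\tag{10}$$
In particular, $\sqrt U$ has a Lipschitz constant $O(\varepsilon^{1/2})$. Second, let $G$ be $2\pi$-periodic with Lipschitz constant $L$. The primitive of $G-\bar G$ is periodic, so on each run
$$\sum G(\xi_p)\sigma_p=\bar G\sum\sigma_p+O(L)\Big(\sum\sigma_p^2+1\Big).\tag{11}$$
The last term is absent if the run is the whole ring.

*Reduction to the phase.* The difference $f_p[\rho]-f^0_p[\tilde\rho]$ is $O(\varepsilon)$ for every layer. Inside a run it is a smooth function of $\xi_p$ and of the neighboring $y$, and its derivatives are also $O(\varepsilon)$.

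At $y=0$ it equals $f_p[X(\xi_p)]$. At fixed phase this has the average $V$ over a period, so it can be written as $V(\xi_p)+e_{p+1}(\xi_p)-e_p(\xi_p)$, with $e_p$ periodic in $p$. Summation by parts turns the $e_p$ into terms linear in $\sigma_p$.

Now expand to first order in $y$. In each linear term, move the argument of the coefficient to the site of the $y$ which it multiplies. This costs $O(\varepsilon)|y|^2$, and the result is
$$F-NV_{\min}=F_0[\tilde\rho]+{\sum}'\big[U(\xi_p)+a_p(\xi_p)\sigma_p+b_p(\xi_p)\cdot v_p\big]+O(\varepsilon)\Big({\sum}'|y_p|^2+n_d\Big).\tag{12}$$
The functions $a_p$ and $b_p$ are $O(\varepsilon)$, together with their derivatives, and have the period $2s$ in $p$.

Apply (12) to an infinitesimal variation about $X(\phi)$, to which $F_0[\tilde\rho]$ does not contribute. Comparison with (5) gives
$$b_p=0,\qquad V'+a_{p-1}-a_p=\lambda\big[\mathrm{Tr}\,\rho_0'^2+O(\varepsilon)\big].$$
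Averaging over $p$ shows that $\lambda=O(|V'|)$. Hence $a_p$ differs from its average $a(\phi)$ over $p$ by only $O(|V'|)$. By (10),
$$(a_p-a)\sigma_p=O(\varepsilon^{1/2})(U+\sigma_p^2).$$
This step makes the error small relative to $U$, whatever the order of $U$.

Applying (12) to a uniform twist identifies $\bar a=\mu$. Equation (11) with $G=a$ then yields
$$F-NV_{\min}=F_0[\tilde\rho]+{\sum}'\big[U(\xi_p)+\mu\sigma_p\big]+O(\varepsilon^{1/2})\,\mathcal E.\tag{13}$$

*Lower bound.* Let $|\mu|<\mu_c$ and put $G=-(\mu/\mu_c)\sqrt{2\kappa U}$. Then $\bar G=-\mu$, and both $G$ and its Lipschitz constant are $O(\varepsilon^{1/2})$. Write $G_p=G(\xi_p)$ and $\hat w_p=e^{-i(\alpha p+\xi_p)}w_p[\tilde\rho]$. For $0<\gamma<1$, Eq. (3) gives
$$\frac{1-\gamma}2|\hat w_p|^2\ge\frac{G_p}{\kappa}\mathrm{Re}(\omega^*\hat w_p)-\frac{G_p^2}{2\kappa(1-\gamma)}.\tag{14}$$
With $\delta m_p=\mathrm{Tr}(v_pJ_+)$,
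$$\hat w_p=\sum_nP_ne^{in\alpha}\big[\delta m_{p+n}+im_0(\xi_{p+n}-\xi_p)\big]+O(|y|^2).\tag{15}$$

Sum (14) over $p$, and again move each $G_p$ to the site of the $y$ which it multiplies. The $\delta m$ terms cancel because $P(e^{i\alpha})=0$. The phase terms give $\sum'G_p\sigma_p$, which equals $-\mu\sum'\sigma_p$ by (11). All the errors are $O(\varepsilon^{1/2})\mathcal E$. Since every term in (2) is nonnegative,
$$(1-\gamma)F_0[\tilde\rho]\ge-\mu{\sum}'\sigma_p-\frac{(\mu/\mu_c)^2}{1-\gamma}{\sum}'U(\xi_p)-O(\varepsilon^{1/2})\,\mathcal E .$$

Use (9) for the remaining part $\gamma F_0$ in (13). With a constant $C_1$ independent of $\gamma$,
$$F-NV_{\min}\ge\Big[1-\frac{(\mu/\mu_c)^2}{1-\gamma}-C_1\varepsilon^{1/2}\Big]{\sum}'U+(\gamma c_0-C_1\varepsilon^{1/2})\Big({\sum}'|y_p|^2+n_d\Big).$$
Choose $\gamma=2C_1\varepsilon^{1/2}/c_0$. For a large enough $C$, both coefficients are positive under the condition in (a). Thus $F\ge NV_{\min}$, with equality only if $n_d=0$, $y=0$ and $U=0$. This proves (a).

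*Upper bound.* Take $v_p=0$ and
$$\sigma_p=-\mathrm{sgn}(\mu)\sqrt{2[U(\xi_p)+E]/\kappa},\qquad 0<E\le\varepsilon .$$
Closing the ring costs a bounded energy. By (10), $\sigma_{p+1}=\sigma_p[1+O(\varepsilon^{1/2})]$. Equations (2) and (15) then give $f_p^0[\tilde\rho]=\frac12\kappa\sigma_p^2[1+O(\varepsilon^{1/2})]$. Moreover $U\le\frac12\kappa\sigma_p^2$ and $\kappa\sigma_p^2=\sqrt{2\kappa(U+E)}\,|\sigma_p|$.

Let $\mu_c(E)$ be the phase average of $\sqrt{2\kappa(U+E)}$. Equations (11) and (13) imply
$$F-NV_{\min}\le\big[(1+C\varepsilon^{1/2})\mu_c(E)-|\mu|\big]\sum_p|\sigma_p|+O(1).$$
Under the condition in (b), the bracket is negative for small $E$. Since $\sum|\sigma_p|\ge N\sqrt{2E/\kappa}$, the free energy per layer falls below $V_{\min}$.

No structure of period $2s$ does so. If it has no defect, then $\sum\sigma_p=0$ for small $\eta$, and (9) and (13) give $F\ge NV_{\min}$. If it has a defect, then (4) gives $F/N\ge c_0\eta^2/2s-O(\varepsilon)>V_{\min}$. ∎

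Now scale $B$, $K$ and $h$ to zero together, and suppose that $V$ is not constant. By (8), the structure is stable in a temperature interval of length
$$\boxed{\;\Delta T=\frac{1+O(\varepsilon^{1/2})}{\pi^2\,|d\tau_0/dT|}\int_0^{2\pi}\sqrt{\frac{2U(\phi)}{\kappa}}\;d\phi\;}\tag{16}$$
Here $U$ is evaluated at the center of the interval. When one harmonic of amplitude $V_\ell$ dominates,
$$\Delta T\simeq\frac{8}{\pi^2|d\tau_0/dT|}\sqrt{|V_\ell|/\kappa}.\tag{17}$$
The square roots of the amplitudes in Table I and Eq. (7) therefore give the power laws for the widths. If a leading coefficient happens to vanish, Theorem 2 still holds and the interval is narrower.

### C. The 1/5 structure

At $\tau=1/5$ and $h=0$, Theorem 1 gives
$$V=\text{const}-V_{15}\cos15\phi+V_{30}\cos30\phi+\dots,\qquad V_{15}\propto Kh_cB^2,\quad V_{30}\propto B^5.\tag{18}$$
The two terms compete when $K\sim B$ and $h_c\sim B^2$. The omitted terms are then smaller by a factor $O(\varepsilon)$.

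Jensen found that two of the ten moments lie along a $b$-axis at zero field, and along an $a$-axis at 10 kOe [4]. These orientations are $\phi=6^\circ$ and $\phi=0$, modulo $12^\circ$. We accordingly take $V_{30}>0$ and $V_{15}\ne0$, and define
$$x=|V_{15}|/4V_{30}=|h_c|/h_* .$$
Apart from a constant, and a shift of $\phi$ if $V_{15}<0$,
$$V=2V_{30}(\cos15\phi-x)^2 .$$

For $x<1$ there are 30 ground states of each chirality, with $\cos15\phi=x$. They merge in pairs at $x=1$, where the reflection symmetry $\phi\to-\phi$ is restored. The omitted terms leave $V$ a strictly convex function of $\cos15\phi$, so they only shift this point. Thus **the $1/5$ phase contains a continuous symmetry-breaking transition** at $h_c=h_*$. The lock-in contribution to the $c$-axis moment is $(4V_{30}/h_*)\min(x,1)$, so the differential susceptibility drops by $4V_{30}/h_*^2$ at the transition.

The integral in (16) is that of the double sine-Gordon model [13]. For $x\le1$ the integrand is proportional to $|\cos15\phi-x|$. For $x\ge1$ it is proportional to $[(1-\cos15\phi)(2x-1-\cos15\phi)]^{1/2}$. Hence
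$$\frac{\Delta T(h_c)}{\Delta T(0)}=\begin{cases}\sqrt{1-x^2}+x\arcsin x,&x\le1,\\[2pt]\sqrt{x-1}+x\arcsin x^{-1/2},&x\ge1.\end{cases}\tag{19}$$
The width starts quadratically and eventually grows as $2\sqrt x$. At the transition it is $\pi/2$ times its zero-field value, independently of all coupling constants.

The widths calculated in Ref. [4] are 2.2 K at zero field and about 10 K at 10 kOe. Their ratio corresponds to $x\simeq5.4$, which places the transition near 2 kOe, with $\Delta T\simeq3.5$ K. This is an estimate, since it extrapolates (18) to the actual anisotropy of Ho.

The same analysis applies to every fraction with odd $r$ and $s$ whose two leading coefficients are nonzero. The zero-field amplitude is an odd power of $B$ (Table I), so the transition occurs for exactly one sign of $B$.

### D. The 1/4 and 5/18 structures

At $\tau=1/4$ the leading term is bilinear in $K$ and $h$. By stationarity, it equals the trigonal energy evaluated in the helix distorted to first order by $h$.

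Let $\Phi(m,z)$ be the minimum of $\mathrm{Tr}\,\rho(\mathcal H_{\rm ax}+k_BT_0\ln\rho)$ at given real $m$ and $z$. Let $q(m,z)$ be the value of $Q$ in the minimizing state. With subscripts denoting derivatives at $(m_0,z_0)$, define
$$\zeta=\frac{\Phi_{mz}}{\Phi_{zz}-\mathcal J^c(\alpha)},\qquad\Lambda=\Phi_{mm}-\mathcal J(\alpha)-\zeta\Phi_{mz},\qquad\dot q=q_m-\zeta q_z .$$
Also put $\Delta_n=\mathcal J(\alpha)-\mathcal J(n\alpha)$ and $\mathcal K(\beta)=\sum_{n\ge1}K_n\sin n\beta$.

With $\theta_p=\alpha p+\phi$, the distorted helix is
$$m_p=m_0e^{i\theta_p}+A_0e^{i\psi}+A_2e^{i(2\theta_p-\psi)} .$$
Minimizing over the $c$-components gives $z_p=z_0-\zeta(A_0+A_2)\cos(\theta_p-\psi)$. The remaining second-order energy per layer is
$$\tfrac12\Delta_0A_0^2+\tfrac12\Delta_2A_2^2+\tfrac14\Lambda(A_0+A_2)^2-|h|A_0 .$$
Its minimum is at
$$A_0=\frac{|h|(\Delta_2+\Lambda/2)}{\mathcal D},\qquad A_2=-\frac{|h|\Lambda}{2\mathcal D},\qquad\mathcal D=\Delta_0\Delta_2+\tfrac12\Lambda(\Delta_0+\Delta_2).$$

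In $Q_p=q(|m_p|,z_p)e^{2i\arg m_p}$, the coefficient of $e^{i(3\theta_p-\psi)}$ is then
$$\tfrac12\dot q(A_0+A_2)+q(A_2-A_0)/m_0 .$$
In the last term of (1), the harmonic $e^{in\theta_p}$ of $m_p$ acquires the factor $2i\mathcal K(n\alpha)$. Only $(-1)^pe^{4i\theta_p}=e^{4i\phi}$ survives the sum over $p$. The result is $V=-M|h|\cos(4\phi-\psi)$, where the basal-plane moment is
$$M=\frac{\mathcal K(\alpha)\big[2q(\Delta_2+\Lambda)-m_0\dot q\Delta_2\big]+\mathcal K(2\alpha)\,q\Lambda}{\mathcal D}.\tag{20}$$
The width follows from (17) with $V_\ell=M|h|$. Because $q$ is odd in $h_c$, a weak field $H$ at the angle $\vartheta$ to $c$ gives $\Delta T\propto H\sqrt{\sin2\vartheta}$, as long as this term dominates.

Equation (20) may be evaluated by hand for the parameters of Ref. [4] at 96 K and 30 kOe. We keep $B_2^0$ to first order in $\Phi$, neglect $B_6^0$, and use the free-ion value of $q$. Parametrize the length of the moment by $S=\frac{17}2\coth\frac{17b}2-\frac12\coth\frac b2$, and put
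$$t_2=72-\tfrac32S\coth\tfrac b2,\qquad t_3=\tfrac{285}4S-\tfrac52t_2\coth\tfrac b2 .$$
The anisotropic part of $\Phi$ is $B_2^0t_2(3z^2/S^2-1)$, and $q=t_3zm^2/S^3$. Self-consistency gives
$$m_0\simeq5.29,\quad z_0\simeq1.43,\quad q\simeq15,\quad m_0\dot q\simeq-0.1q,\quad\Lambda\simeq0.36\text{ meV},\quad\kappa\simeq7.7\text{ meV}.$$
The couplings give $\Delta_0=0.050$ meV, $\Delta_2=0.217$ meV, $\mathcal K(\alpha)=1.04\times10^{-4}$ meV and $\mathcal K(2\alpha)=0.5\times10^{-4}$ meV.

The moment is then $g\mu_BM\simeq0.045\,\mu_B$. With $d\tau_0/dT=0.00128\ \mathrm K^{-1}$, as in Ref. [4], the width at $\vartheta=1^\circ$ is about 2.7 K. The corresponding numerical results in Ref. [4] are $0.043\,\mu_B$ and 2.7 K. No parameter has been adjusted.

The plateau at $\tau=5/18$ is observed in a $b$-axis field, over the last 7 K below $T_N$, where the structure is presumably a fan. This lies outside the range of Theorem 2, and what follows is a scaling argument rather than a proof.

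Time reversal combined with the two-fold screw operation along $c$ leaves a basal-plane field unchanged and shifts the basal-plane moments by one layer. This symmetry does not depend on the mean-field approximation. It multiplies the complex amplitude $\Psi$ of the fan by $e^{i\alpha}$, with $\alpha=50^\circ$. The lowest lock-in invariant is therefore $\Psi^{36}$. A $c$-axis component of the field admits $\Psi^{18}$.

Suppose that the fan orders continuously, and let $t$ be the reduced temperature. In Landau theory, (17) gives a locking range in wave vector proportional to $t^{(\ell-2)/4}$.

Fluctuations are included by following Aharony and Bak [14]. The lock-in energy scales as $t^{\nu D_\ell}$, where $D_\ell$ is the dimension of $\Psi^\ell$ at the three-dimensional XY fixed point and $\nu\simeq0.672$. The stiffness scales as $t^\nu$. The locking range is therefore proportional to $t^{\nu(D_\ell-1)/2}$. The large-charge expansion, with Monte Carlo coefficients [15], gives
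$$D_\ell\simeq0.332\,\ell^{3/2}+0.277\,\ell^{1/2}-0.094 .$$

Fluctuations thus raise the exponent from 8.5 to about 24 for $\ell=36$, and from 4 to about 8.5 for $\ell=18$. The unlocked wave vector generically drifts linearly in $t$. A plateau extending up to the ordering temperature would therefore require an exponent no larger than one. Critical fluctuations act in the opposite direction.

## IV. Discussion and conclusion

The two effects of the trigonal coupling found in Ref. [4] belong to two infinite families, distinguished by $s+3r$ modulo 6. Theorems 1 and 2 give the allowed order and the asymptotic width of the lock-in for every fraction below $1/2$. At $1/4$ the coefficient is explicit and agrees with the numerical results.

Several consequences can be tested. The $1/5$ phase should show a step in the $c$-axis susceptibility near 2 kOe, and its width should follow Eq. (19). A $c$-axis field should strengthen the lock-in at $5/21$ and $5/27$. It should also give the $3/14$ and $3/16$ structures a basal-plane moment.

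The results have the following limitations.

- Theorem 2 concerns mean-field theory, at fixed $\tau$ and in the limit of weak basal-plane anisotropy. It is not quantitative in the spin-slip regime at the lowest temperatures.
- Assumption (ii) has not been verified for the full axial crystal field of Ho.
- It has not been proved that every coefficient allowed by Table I is nonzero. At $1/5$, the nonvanishing and the sign are inferred from Ref. [4].
- The scaling argument disfavors critical fluctuations as the cause of the $5/18$ plateau, but the plateau itself remains unexplained.
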